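\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\oz{\mathcal{O}}
\def\xz{\mathfrak{X}}
\def\bz{\mathcal{B}}
\def\dz{\mathcal{D}}
\def\fz{\mathcal{F}}
\def\lz{\mathcal{L}}
\def\zz{\mathcal{Z}}
\def\p{\partial}
\def\Ker{\operatorname{Ker}}
\def\Img{\operatorname{Im}}
\def\ev{\operatorname{ev}}

\begin{document}

\title{Local models of nilpotent Nijenhuis operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nilpotent $(1,1)$ tensor with vanishing Nijenhuis tensor need not be locally
constant, even when its Jordan normal form is constant. We describe all such
tensors locally, with no assumption on the Jordan form, as quotients of a
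constant tensor on a space of jets, and we determine when two quotients are
isomorphic. For every constant Jordan form we then find which kernels of powers
of the tensor can fail to be integrable, and exactly which sets of kernels
suffice to test local constancy. Finally, we list all Jordan forms that have
only finitely many local models at generic points, and exhibit the models.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Nijenhuis operator} on a manifold we mean a smooth $(1,1)$ tensor
$\Theta$ such that
\begin{equation}\label{nij}
N(v,w)=\Theta[\Theta v,w]+\Theta[v,\Theta w]-[\Theta v,\Theta w]-\Theta^2[v,w]
\end{equation}
vanishes for all vector fields $v,w$. A nilpotent $\Theta$ has the \emph{type}
$d_1\ldots d_m$, where $d_1\ge\ldots\ge d_m\ge1$, if these are the lengths of
its Jordan blocks at every point. It is \emph{locally constant} if each point
lies in a chart making its components constant. For a Nijenhuis operator of any
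given type,
\begin{equation}\label{old}
\Theta\text{ is locally constant if and only if all }\Ker\Theta^l
\text{ are integrable.}
\end{equation}
This is Theorem B of Derdzinski, Piccione and Terek \cite{dpt}; for earlier
proofs see Lehmann-Lejeune \cite{lehmann}, Thompson \cite{thompson} and Boubel
\cite{boubel}. By \cite[Theorem C]{dpt}, the condition on the kernels is
redundant exactly for the types with $d_1=\ldots=d_{m-1}$.

Much less is known about the operators which are not locally constant.
Kobayashi \cite{kobayashi} found one of type $211$, and those with $d_1=2$ are
described in \cite[Theorem 10.1]{dpt}. The classification results of Turiel
\cite{turiel} and of Grifone and Mehdi \cite{grifone} assume a complete family of
conservation laws. Bolsinov, Konyaev and Matveev \cite[Sect.\,10]{bkm} list the
description of nilpotent Nijenhuis operators of a fixed type as an open problem.

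We give such a description in Theorem~\ref{thA}, which also covers points where
the Jordan form changes. From it we derive Theorems~\ref{thB} and~\ref{thC},
which strengthen the two theorems of \cite{dpt} quoted first.

Let $\oz$ be the ring of germs at $(0,0)$ of smooth functions of
$(x,t)\in\R^m\times\R$. We view $\xz=\oz^m$ as the module of germs of
$t$-dependent vector fields on $\R^m$, with Lie brackets taken for fixed $t$. A
\emph{lattice of index} $n$ is a submodule $K\subseteq\xz$ having generators
$Y_1,\dots,Y_m$ with
\begin{equation}\label{det}
\det\,[Y_1,\dots,Y_m]=t^n\cdot(\text{a unit of }\oz).
\end{equation}
We call $K$ a \emph{Lie lattice} if $[K,K]\subseteq K$, and \emph{reduced} if
all $Y_a$ vanish at $(0,0)$. Two lattices are \emph{equivalent} if a smooth
family of local diffeomorphisms $\varphi_t$ of $\R^m$, with $\varphi_t(0)=0$,
sends one onto the other.

The main examples come from $t$-dependent frames, that is, bases
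$E_1,\dots,E_m$ of $\xz$. Write $[E_a,E_b]=\sum_cC_{ab}^cE_c$. Given a type
$d_1\ldots d_m$, the fields $t^{d_a}E_a$ generate a reduced lattice of index
$d_1+\ldots+d_m$. It is a Lie lattice if and only if
\begin{equation}\label{adm}
C_{ab}^c\text{ is divisible by }t^{\,d_c-d_a-d_b}\text{ whenever }d_c>d_a+d_b,
\end{equation}
and we then call the frame \emph{admissible}.

Multiplication by $t$ is a constant $(1,1)$ tensor on the space of jets of
curves $t\mapsto\gamma(t)\in\R^m$. In Sect.\,\ref{co} we show that a Lie lattice
$K$ defines a foliation of this space, and that the tensor descends to the local
leaf space. We denote by $\Theta_K$ the germ of the result at the leaf through
the zero jet.

\begin{mainthm}\label{thA}
The assignment $K\mapsto\Theta_K$ induces a bijection between
\begin{enumerate}
\item[(i)] equivalence classes of reduced Lie lattices of index $n$ on $\R^m$,
and
\item[(ii)] isomorphism classes of germs of nilpotent Nijenhuis operators in
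dimension $n$ whose kernel at the base point has dimension $m$.
\end{enumerate}
Furthermore, $\Theta_K$ has the type $d_1\ldots d_m$ if and only if $K$ is
generated by the fields $t^{d_a}E_a$ for some admissible frame $E_1,\dots,E_m$.
\end{mainthm}

For a fixed type, the system $N=0$ in $n$ variables is thus replaced by the
divisibility conditions (\ref{adm}) in $m$ variables. These are vacuous when
$d_1\le d_{m-1}+d_m$. We do not solve them in closed form for all types: already
at $t=0$ they describe arbitrary filtered manifolds (Remark~\ref{flag}).

The lifts to jet spaces that we use are classical \cite{morimoto}, and so is the
relation between these spaces and locally constant nilpotent tensors
\cite{vishnevskii}. When the frame does not depend on $t$, our foliation is the
one which Loizides and Meinrenken \cite[Sect.\,5]{loizides} associate with a Lie
filtration. Such frames do not yield all operators; see Remark~\ref{flag}.

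Our second result is the optimal form of (\ref{old}). Let $I(\Theta)$ be the set
of integers $l\ge1$ for which $\Ker\Theta^l$ is not integrable.

\begin{mainthm}\label{thB}
Fix a type $d_1\ldots d_m$.
\begin{enumerate}
\item[(a)] The sets $I(\Theta)$, for Nijenhuis operators $\Theta$ of this type,
are precisely the unions, possibly empty, of intervals of integers of the form
\begin{equation}\label{int}
d_b-e<l<d_a+e,\quad\text{where }a<b\text{ and }1\le e\le\min(d_b,\,d_1-d_a).
\end{equation}
\item[(b)] Let $\Lambda$ be a set of positive integers. Integrability of
$\Ker\Theta^l$ for all $l\in\Lambda$ implies local constancy, for all Nijenhuis
operators of this type, if and only if $\Lambda$ intersects $[d_{a+1},d_a]$
whenever $a<m$ and $d_a<d_1$.
\end{enumerate}
\end{mainthm}

The case $\Lambda=\emptyset$ of (b) is \cite[Theorem C]{dpt}. The criterion in
\cite[Cor.\,1.5]{boubel}, phrased in terms of invariant factors, corresponds to
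$\Lambda=\{d_1,\dots,d_m\}$. By (b), a single kernel suffices whenever $m\le4$:
for $m=3,4$ one may take $\Lambda=\{d_3\}$.

We say that a type has \emph{finitely many models} if there is a finite list of
germs such that every Nijenhuis operator of this type is, at each point of some
dense open set, isomorphic to a germ from the list. The types found in
\cite[Theorem C]{dpt} are those which need just one model.

\begin{mainthm}\label{thC}
A type $d_1\ldots d_m$ has finitely many models if and only if it satisfies one
of the following conditions:
\begin{equation}\label{fin}
\begin{array}{l}
\mathrm{a)}\ \ d_1=\ldots=d_{m-1},\qquad\mathrm{b)}\ \ d_2=\ldots=d_m,\qquad
\mathrm{c)}\ \ m=3,\\[2pt]
\mathrm{d)}\ \ m=4,\ d_1=d_2,\ d_3=d_4,\qquad\mathrm{e)}\ \ m=4,\ d_3=d_4=1.
\end{array}
\end{equation}
Every other type is realized by infinitely many Nijenhuis operators, no two of
which have isomorphic germs at any points.
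\end{mainthm}

The models are locally homogeneous, and Sect.\,\ref{su} gives frames for all of
them. For three blocks they take the following form.

\begin{mainprop}\label{prD}
The type $d_1d_2d_3$ has exactly $1+\min(d_3,\,d_1-d_2)$ models, labeled by the
integers $e$ with $0\le e\le\min(d_3,\,d_1-d_2)$. In coordinates $y_i,x_j,u_k$,
where $0\le i<d_1$, $0\le j<d_2$ and $0\le k<d_3$, the model with label $e$ acts
by
\[
\p_{y_i}\mapsto\p_{y_{i+1}},\qquad\p_{x_j}\mapsto\p_{x_{j+1}},\qquad
\p_{u_k}\mapsto\p_{u_{k+1}},
\]
except at the ends of the three chains, where
\[
\p_{y_{d_1-1}}\mapsto0,\qquad
\p_{x_{d_2-1}}\mapsto\sum_{i=0}^{e-1}u_i\,\p_{y_{d_1-e+i}},\qquad
\p_{u_{d_3-1}}\mapsto0.
\]
\end{mainprop}

Theorems~\ref{thA} and~\ref{thB} are proved in Sect.\,\ref{pa} and~\ref{pb}, and
the other two results in Sect.\,\ref{ne}--\ref{su}.

\section{Preliminaries}\label{pr}

All objects are smooth, and germs are represented on sufficiently small
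neighborhoods. Angle brackets denote spans. By Taylor's formula, $f\in\oz$ is
divisible by $t^k$ if and only if $f(x,\cdot\,)$ is, for each $x$ near $0$.

Let $\mathbf{Y}$ be the matrix with the columns $Y_1,\dots,Y_m$ generating a
lattice $K$ of index $n$. Cramer's rule shows that, for $Y\in\xz$,
\begin{equation}\label{cra}
Y\in K\text{ if and only if }(\operatorname{adj}\mathbf{Y})Y
\text{ is divisible by }t^n.
\end{equation}
Comparing determinants, we also see that
\begin{equation}\label{sam}
\text{two lattices }K\subseteq K'\text{ of the same index are equal.}
\end{equation}
The Smith normal form gives, for a square matrix over $\R[[t]]$ whose
determinant has order $n$ in $t$:
\begin{equation}\label{smi}
\text{the cokernel has dimension }n\text{ and is annihilated by }t^n.
\end{equation}

Fix $d\ge1$ and set $A=\R[t]/(t^d)$. We treat elements $\gamma$ of $A^m$ as
polynomial curves in $\R^m$ of degree less than $d$, with the components
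$\sum_ix_i^at^i$. The constant curves form the subspace $\R^m\subseteq A^m$.
Multiplication by $t$ is a constant nilpotent $(1,1)$ tensor $\tau$ on the
manifold $A^m$.

The \emph{lift} of a function $f(x,t)$ is the $A$-valued function $\widehat f$
on an open set in $A^m$ which sends $\gamma$ to the Taylor series of
$f(\gamma(t),t)$ modulo $t^d$. By the chain rule,
\begin{equation}\label{chn}
d\widehat f_\gamma(v)=\sum_a\widehat{\p_af}(\gamma)\,v^a\quad\text{for }v\in A^m,
\end{equation}
so that $d\widehat f_\gamma$ is $A$-linear. Lifting each component, we turn
$Y\in\xz$ into a vector field $\widehat Y$ on $A^m$. From (\ref{chn}) we get
\begin{equation}\label{lif}
\widehat{fY}=\widehat f\,\widehat Y,\qquad
\widehat{[Y,Y']}=[\widehat Y,\widehat{Y'}],\qquad
[\widehat Y,\tau w]=\tau[\widehat Y,w]
\end{equation}
for all vector fields $w$ on $A^m$. Similarly, a $t$-dependent mapping $\varphi$
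has a lift $\widehat\varphi$ with $A$-linear differentials. If $\varphi_t$ are
local diffeomorphisms, then so is $\widehat\varphi$, and it preserves $\tau$ and
sends $\widehat Y$ to $\widehat{\varphi_*Y}$.

\section{The operator associated with a Lie lattice}\label{co}

For a lattice $K$ of index $n\le d$ and $\gamma\in A^m$ near $0$, let
$\fz_\gamma\subseteq A^m$ be the $A$-span of the vectors $\widehat Y_a(\gamma)$.
Over $\R$, it is spanned by the values of the lifts of the fields $t^iY_a\in K$.

\begin{lemma}\label{fol}
With these assumptions, the following holds near $0$.
\begin{enumerate}
\item[(a)] $\fz$ is a distribution of codimension $n$.
\item[(b)] A field $Y\in\xz$ lies in $K$ if and only if
$\widehat Y(x)\in\fz_x$ for all constant curves $x$.
\item[(c)] $\fz$ is integrable if and only if $K$ is a Lie lattice.
\item[(d)] If $K$ is a Lie lattice and $\pi$ is the projection onto a local leaf
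space $M$ of $\fz$, then $d\pi\circ\tau=\Theta\circ d\pi$ for a unique tensor
$\Theta$ on $M$, and $\Theta$ is a nilpotent Nijenhuis operator.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying (\ref{smi}) to the Taylor series of $\mathbf{Y}(\gamma(t),t)$, we get
(a). If $\widehat Y(x)\in\fz_x$, then $Y(x,t)=\mathbf{Y}(x,t)c(t)+O(t^d)$ for
some polynomial $c$, and so $(\operatorname{adj}\mathbf{Y})Y$ is divisible by
$t^n$ at $x$. Thus (\ref{cra}) gives the `if' part of (b). The converse is clear
from (\ref{lif}), and (c) follows from (b) and (\ref{lif}).

A vector field $w$ is $\pi$-projectable if and only if $[\widehat Y,w]$ is a
section of $\fz$ for all $Y\in K$. As $\tau\fz\subseteq\fz$, the last identity
in (\ref{lif}) shows that $\tau w$ is then projectable as well, with a
projection depending only on that of $w$. This defines $\Theta$. Evaluating
(\ref{nij}) on projectable fields, we see that $\Theta$ inherits from $\tau$ the
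property $N=0$. Also, $\Theta^d=0$.
\end{proof}

We define $\Theta_K$ to be the germ of $\Theta$ at $o=\pi(0)$. It does not
depend on $d\ge n$, since $t^nA^m\subseteq\fz$. By (d),
\begin{equation}\label{tan}
T_{\pi(\gamma)}M=A^m/\fz_\gamma,\text{ with }\Theta
\text{ acting as multiplication by }t.
\end{equation}
If $K$ is reduced, then $\fz_0\subseteq tA^m$, and hence
\begin{equation}\label{red}
d\pi_0\text{ induces an isomorphism }\R^m=A^m/tA^m\to T_oM/\Img\Theta_o.
\end{equation}
In particular, $\dim\Ker\Theta_o=m$.

\begin{lemma}\label{hom}
If the functions $C_{ab}^c$ of an admissible frame depend on $t$ alone, the
resulting operator has isomorphic germs at all points.
\end{lemma}

\begin{proof}
The fields $(E_a,E_a,0)$ span an integrable distribution in
$\R^m\times\R^m\times\R$. Given two curves $\gamma,\gamma'$, its leaves through
the points $(\gamma(t),\gamma'(t),t)$ are, locally, graphs of diffeomorphisms
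$\varphi_t$ preserving the frame. The lift $\widehat\varphi$ preserves $\tau$ and
$\fz$, and sends $\gamma$ to $\gamma'$.
\end{proof}

\section{Proof of Theorem~\ref{thA}}\label{pa}

\subsection*{Surjectivity}
Let $\Theta$ be a nilpotent Nijenhuis operator near $0$ in $\R^n$, and let $d=n$.
We first realize $\Theta$ by a lattice on $\R^n$ which need not be reduced.

The fields $(t-\Theta)\p_i$ generate a lattice $K^*$ of index $n$, as
$\det(t-\Theta)=t^n$. For vector fields $v,w$ independent of $t$, expanding both
sides gives
\[
[(t-\Theta)v,(t-\Theta)w]
=(t-\Theta)\big((t+\Theta)[v,w]-[\Theta v,w]-[v,\Theta w]\big)-N(v,w).
\]
(This is the usual identity for the bracket deformed by a $(1,1)$ tensor; cf.\
\cite{kosmann}.) Hence $K^*$ is a Lie lattice. Let $\fz^*$ be its distribution
on $A^n$. For $x\in\R^n$, define
\[
\ev_x:A^n\to\R^n,\qquad\ev_x\Big(\sum_it^iv_i\Big)=\sum_i\Theta_x^iv_i.
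\]
Then $\fz^*_x=\Ker\ev_x$, since the first space is contained in the second and
both have codimension $n$. As $\ev_x$ is the identity on $\R^n$, the subspace
$\R^n\subseteq A^n$ is complementary to $\fz^*_x$, and may serve as the local
leaf space. The corresponding projection $\rho$ has $d\rho_x=\ev_x$ for
$x\in\R^n$. The tensor given by Lemma~\ref{fol}(d) sends $v\in\R^n$ to
$\ev_x(tv)=\Theta_xv$, and so it equals $\Theta$. Thus, near $0$ in $A^n$,
\begin{equation}\label{rho}
d\rho\circ\tau=\Theta\circ d\rho,\qquad\Ker d\rho=\fz^*.
\end{equation}

We now cut down the number of variables. Choose linear coordinates in which
$\p_1,\dots,\p_m$ generate the Jordan blocks of $\Theta_0$, of lengths
$d_1,\dots,d_m$. Along $\R^m=\R^m\times\{0\}$, near $0$, the fields
$\Theta^i\p_b$ with $b\le m$ and $0\le i<d_b$ form a basis of $\R^n$. Write
\[
\Theta^{d_a}\p_a=\sum_{b}\sum_{i<d_b}h_a^{bi}\,\Theta^i\p_b,\qquad
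Y_a=t^{d_a}\p_a-\sum_{b}\sum_{i<d_b}h_a^{bi}\,t^i\p_b,
\]
where $h_a^{bi}$ are functions on $\R^m$ vanishing at $0$. At each $x\in\R^m$,
the determinant of $\mathbf{Y}=[Y_1,\dots,Y_m]$ is a monic polynomial of degree
$n$ in $t$. The map $\R[[t]]^m\to\R^n$ induced by $\ev_x$ is surjective and
annihilates all $Y_a$, so this determinant has order at least $n$, by
(\ref{smi}). It therefore equals $t^n$, and the $Y_a$ generate a reduced lattice
$K$ of index $n$ on $\R^m$. Counting dimensions, we get
$\fz_x=A^m\cap\Ker\ev_x$. By Lemma~\ref{fol}(b),
\begin{equation}\label{kev}
Y\in K\text{ if and only if }\ev_x\widehat Y(x)=0\text{ for all }x\in\R^m
\text{ near }0.
\end{equation}

Every $Y\in K$ has an extension $Y^*\in K^*$. Indeed, extend $Y$ to $\R^n$ in
any way, and subtract the $t$-independent field $x\mapsto\ev_x\widehat Y(x)$,
which vanishes on $\R^m$. The difference lies in $K^*$ by Lemma~\ref{fol}(b).
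These extensions are tangent to $\R^m$, so the bracket of two of them, which is
in $K^*$, extends the bracket of the original fields. By (\ref{kev}), $K$ is a
Lie lattice.

Finally, the lifts of $Y$ and $Y^*$ agree on $A^m$. Thus
$\fz\subseteq\Ker d\pi$, where $\pi$ is the restriction of $\rho$ to $A^m$. As
$\ev_0(A^m)=\R^n$, the map $\pi$ is a submersion near $0$, and so
$\fz=\Ker d\pi$. Now (\ref{rho}) identifies $\Theta_K$ with the germ of
$\Theta$.

\subsection*{Equivalence and isomorphism}
If $\varphi$ is an equivalence between $K$ and $K'$, then $\widehat\varphi$
fixes $0$, preserves $\tau$ and sends $\fz$ to $\fz'$. It thus induces an
isomorphism between $\Theta_K$ and $\Theta_{K'}$.

Conversely, let $\psi$ be such an isomorphism, with $K,K'$ reduced. Choose a
local section $\sigma$ of $\pi'$ having $\sigma(o')=0$. The restriction of
$\sigma\circ\psi\circ\pi$ to $\R^m$ takes values in $A^m$. It is therefore a
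family of mappings $\varphi_t$ into $\R^m$, polynomial in $t$, with
$\varphi_t(0)=0$. The maps $\pi'\circ\widehat\varphi$ and $\psi\circ\pi$ agree on
$\R^m$, and their differentials intertwine $\tau$ with $\Theta_{K'}$. Since
$\R^m$ generates $A^m$ over $A$,
\begin{equation}\label{agr}
d(\pi'\circ\widehat\varphi)_x=d(\psi\circ\pi)_x\text{ on all of }A^m,
\text{ for }x\in\R^m\text{ near }0.
\end{equation}
Taking $x=0$ and using (\ref{red}) for both lattices, we see that $d\varphi_0$ is
invertible at $0$. Thus $\varphi_t$ are local diffeomorphisms. By (\ref{agr}),
the distributions associated with $\varphi^*K'$ and $K$ agree at constant curves,
and Lemma~\ref{fol}(b) gives $\varphi^*K'=K$.

\subsection*{The type}
If the fields $t^{d_a}E_a$ generate $K$, then the vectors $\widehat E_a(\gamma)$
form an $A$-basis of $A^m$. By (\ref{tan}), $\Theta_K$ has the type
$d_1\ldots d_m$.

Conversely, let $\Theta_K$ have this type. There are smooth local fields
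$e_1,\dots,e_m$ generating its Jordan blocks \cite[Sect.\,6]{dpt}. For
$x\in\R^m$, choose $E_a(x)\in A^m$, smooth in $x$, with
$d\pi_xE_a(x)=e_a(\pi(x))$. Viewed as polynomials in $t$, the $E_a$ form a basis
of $\xz$, by (\ref{red}). As $\Theta^{d_a}e_a=0$, Lemma~\ref{fol}(b) gives
$t^{d_a}E_a\in K$. These fields generate $K$ by (\ref{sam}), and so the frame is
admissible. This completes the proof.

\section{Proof of Theorem~\ref{thB}}\label{pb}

Let $K$ and $\Theta$ arise from an admissible frame. Denote by $\zz^l$ and
$\bz^l$ the $d\pi$-preimages of $\Ker\Theta^l$ and $\Img\Theta^l$. By
(\ref{tan}), taking spans over $A$,
\begin{equation}\label{zlb}
\zz^l=\langle\,t^{\max(d_a-l,\,0)}\widehat E_a:a\le m\,\rangle,\qquad
\bz^l=\langle\,t^{\min(d_a,\,l)}\widehat E_a:a\le m\,\rangle.
\end{equation}
Thus $\zz^l$ is the distribution associated with the lattice
$K_l=\{Y\in\xz:t^lY\in K\}$, which has the generators $t^{\max(d_a-l,0)}E_a$. By
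Lemma~\ref{fol}(c), $\Ker\Theta^l$ is integrable near $o$ if and only if the
brackets of these generators lie in $K_l$.

For $a<b$, let $\delta_{ab}(l)$ be the distance from $l$ to the interval
$[d_b,d_a]$. Then
\[
l+\max(d_a-l,0)+\max(d_b-l,0)=d_a+\delta_{ab}(l).
\]
Let $e_{ab}$ be the least integer $e\ge0$ with $t^{d_a+e}[E_a,E_b]\in K$. It
follows that
\begin{equation}\label{cri}
\Ker\Theta^l\text{ is integrable near }o\text{ if and only if }
\delta_{ab}(l)\ge e_{ab}\text{ for all }a<b.
\end{equation}
We have $e_{ab}\le d_b$ since $K$ is a Lie lattice, and $e_{ab}\le d_1-d_a$ since
$t^{d_1}\xz\subseteq K$. Hence the exponents $l$ violating (\ref{cri}) form a
union of intervals (\ref{int}). By Theorem~\ref{thA}, this applies to every germ
of a Nijenhuis operator of the given type. Taking the union over all points, we
see that $I(\Theta)$ has the form stated in (a).

Conversely, prescribe integers $e_{ab}$ with
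$0\le e_{ab}\le\min(d_b,\,d_1-d_a)$, for $a<b$. Note that $e_{1b}=0$. Set
\[
E_b=\p_b+\sum_{1<a<b}t^{\,d_1-d_a-e_{ab}}x^a\,\p_1,\qquad b=1,\dots,m.
\]
Then $E_1=\p_1$ commutes with all $E_b$, and
$[E_a,E_b]=t^{\,d_1-d_a-e_{ab}}E_1$ for $1<a<b$. The frame is admissible, as
$e_{ab}\le d_b$, and it realizes the prescribed integers. By Lemma~\ref{hom} it
does so at all points, which proves (a).

By (\ref{old}) and (a), the set $\Lambda$ has the property in (b) if and only if
it intersects every interval (\ref{int}). Such an interval has $d_a<d_1$ and
contains $[d_{a+1},d_a]$. The latter is itself of the form (\ref{int}), with
$b=a+1$ and $e=1$. This proves (b).

\begin{remark}\label{flag}
By (\ref{zlb}), $\R^m$ is the local leaf space of $\Img\Theta$, and
$\Ker\Theta^l$ projects onto the distribution $H^l$ spanned, at $t=0$, by the
$E_a$ with $d_a\le l$. Condition (\ref{adm}) at $t=0$ says that
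$[H^i,H^j]\subseteq H^{i+j}$. Conversely, any $t$-independent frame adapted to a
flag with this property is admissible, so all such flags occur. For $d_1=2$ the
lattice is determined by the arbitrary distribution $H^1$, in agreement with
\cite[Theorem 10.1]{dpt}. In general the flag does not determine $\Theta$: for
the type $311$, the two frames above, with $e_{23}=0$ and $e_{23}=1$, coincide
at $t=0$.
\end{remark}

\section{Proof of Theorem~\ref{thC}: the necessity of (\ref{fin})}\label{ne}

A type violating (\ref{fin}) has $m\ge4$. According as its shortest length occurs
once, twice, or more often, it falls under (I), one of (II)--(III), or (IV):
\[
\begin{array}{rlrl}
\mathrm{(I)}&d_1>d_{m-1}>d_m,&
\mathrm{(II)}&m=4,\ \ d_1>d_2>d_3=d_4\ge2,\\
\mathrm{(III)}&m\ge5,\ \ d_{m-2}>d_{m-1}=d_m,\quad&
\mathrm{(IV)}&d_2>d_{m-2}=d_m.
\end{array}
\]
In each case we construct operators depending on an integer $\kappa\ge3$, and
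recover $\kappa$ from any one of their germs. A local isomorphism of operators
lifts, through the submersions $\pi$, to a local diffeomorphism of $A^m$
matching the distributions $\zz^l$ and $\bz^l$. It therefore suffices to recover
$\kappa$ from these distributions.

By the \emph{trivial extension} of a distribution $\dz$ on a manifold $Q$ to a
product $Q\times Q'\times Q''$ we mean $\dz\times TQ'\times\{0\}$.

Except in case (II), we use the following construction. Fix $p\ge1$, and let the
indices $a,b$ satisfy $d_a,d_b\le p$, while $d_c>p$. Choose functions $f_a^c$ of
the variables $x^b$ alone, with $f_a^c=0$ unless $d_a=p$, and set
\begin{equation}\label{frm}
E_a=\p_a+\sum_ct^{\,d_c-p-1}f_a^c\,\p_c,\qquad E_c=\p_c.
\end{equation}
The only possibly nonzero brackets are
$[E_a,E_b]=\sum_ct^{\,d_c-p-1}(\p_af_b^c-\p_bf_a^c)E_c$ with $d_a+d_b\ge p+1$.
Thus the frame is admissible. Split the coordinates of $A^m$ into three groups:
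$x_0^a$ and $x^c_{d_c-p-1}$ for $Q=\R^m$, those with higher subscripts for $Q'$,
and those with lower subscripts for $Q''$. By (\ref{zlb}),
\begin{equation}\label{ext}
\zz^p\text{ is the trivial extension of }
\dz=\Big\langle\p_a+\sum_cf_a^c\,\p_c:d_a\le p\Big\rangle.
\end{equation}

In cases (I) and (II) we use an invariant of a pair of distributions, the smaller
of which, $\lz$, is integrable. Along a leaf of $\lz$, the larger distribution
projects onto a family of subspaces $S$ of a single tangent space of the local
leaf space. Let $S_-$ be their intersection and $S_+$ their span. In our examples
$\dim S_+/S_-=3$, however small the neighborhood, and the spaces $S/S_-$ trace an
arc of an irreducible algebraic curve in the projective plane of $S_+/S_-$ or in
its dual. A diffeomorphism of pairs acts linearly on $S_+/S_-$, so
\begin{equation}\label{deg}
\text{the degree of this curve is a local invariant of the pair.}
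\end{equation}

\emph{Case} (I). Use (\ref{frm}) with $p=d_{m-1}$, and write $u=x^m$. By
(\ref{zlb}), $\lz=\zz^{d_m}+(\zz^p\cap\bz^1)$ is the trivial extension of
$\langle\p_u\rangle$. We apply (\ref{deg}) to $\lz\subseteq\zz^p$, listing only
the nonzero $f_a^c$. If $d_{m-2}>p$, take $f_{m-1}^1=u$ and $f_{m-1}^2=u^\kappa$.
Then $S/S_-$ is the line spanned by $\p_{m-1}+u\p_1+u^\kappa\p_2$. If
$d_{m-2}=p$, take $f_{m-1}^1=u$ and $f_{m-2}^1=u^\kappa$. Then $S/S_-$ is the
plane $dx^1=u\,dx^{m-1}+u^\kappa dx^{m-2}$. In both situations the degree is
$\kappa$.

\emph{Case} (II). Write the type as $rpqq$, and set
\begin{gather*}
E_1=\p_z,\qquad E_2=\p_y+t^{\,r-p-1}u^\kappa\p_z,\\
E_3=\p_x+t^{\,p-q-1}u\,\p_y+t^{\,r-q-2}xu\,\p_z,\qquad E_4=\p_u.
\end{gather*}
The nonzero brackets are
\[
[E_4,E_3]=t^{\,p-q-1}E_2+t^{\,r-q-2}(x-u^\kappa)E_1,\qquad
[E_4,E_2]=\kappa\,t^{\,r-p-1}u^{\kappa-1}E_1.
\]
As $q\ge2$, the frame is admissible. Let $Q$ have the coordinates
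$u_0,x_0,y_{p-q-1},z_{r-q-2}$, written again as $u,x,y,z$, and let $Q',Q''$ be as
before. By (\ref{zlb}), $\zz^q+\bz^{r-q-1}$ and $\zz^{q+1}$ are the trivial
extensions of
\[
\dz=\langle\p_u,\ \p_x+u\p_y+xu\p_z\rangle\quad\text{and}\quad
\dz'=\dz+\langle\p_y+u^\kappa\p_z\rangle.
\]
The derived distribution of $\dz$ is $\langle\p_u,\p_x,\p_y+x\p_z\rangle$, and
its Cauchy characteristics are spanned by $\p_u$. Thus $\zz^q+\bz^{r-q-1}$
determines the trivial extension $\lz$ of $\langle\p_u\rangle$. For the pair
$\lz\subseteq\zz^{q+1}$, the spaces $S/S_-$ are the planes
$dz=u^\kappa dy+u(x-u^\kappa)\,dx$, with $x$ fixed. The parametrization
$u\mapsto(u^\kappa,u(x-u^\kappa))$ is generically injective, so the degree in
(\ref{deg}) is $\kappa+1$.

\emph{Cases} (III) \emph{and} (IV). On the half-space $u>0$ of $\R^5$, consider
\[
\dz_\kappa=\langle\p_u,\ \p_x+u\p_w+xu\p_y+u^\kappa\p_z\rangle.
\]
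It has the growth vector $(2,3,5)$. With $v=xw-y$, it is the distribution of the
Monge equation $z'=(v'')^\kappa$. These distributions go back to Cartan
\cite{cartan}. They are locally homogeneous, and $\dz_\kappa$ is locally
equivalent to $\dz_\lambda$ only if $2\lambda-1=\pm(2\kappa-1)^{\pm1}$; see
Doubrov and Kruglikov \cite[Sect.\,2]{doubrov}. Hence any germ of $\dz_\kappa$
determines the integer $\kappa\ge3$. So does any germ of the derived distribution
\[
\dz'_\kappa=\langle\p_u,\ \p_x+(1-\kappa)u^\kappa\p_z,\
\p_w+x\p_y+\kappa u^{\kappa-1}\p_z\rangle,
\]
since $\dz_\kappa$ is the only plane field in $\dz'_\kappa$ whose brackets stay
in $\dz'_\kappa$.

Let $p=d_m$ and $(x,u)=(x^{m-1},x^m)$. In case (III) set
$(w,y,z)=(x^1,x^2,x^3)$ and read off the $f_a^c$ from $\dz_\kappa$. In case (IV)
set $(w,y,z)=(x^{m-2},x^1,x^2)$ and read them off from $\dz'_\kappa$. All other
$f_a^c$ are zero. Restrict $\zz^p$ to a leaf of the distribution generated by its
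iterated brackets, and then divide by its Cauchy characteristics. By (\ref{ext}),
the result is $\dz_\kappa$ or $\dz'_\kappa$, as these two are bracket-generating
and have no Cauchy characteristics. This recovers $\kappa$.

The last sentence of Theorem~\ref{thC} follows, and with it the necessity of
(\ref{fin}).

\section{Plane fields and Pfaffian equations with a parameter}\label{nf}

The lemmas below adapt the classical arguments of Darboux and Engel to structures
which may degenerate at $t=0$. All coordinates may depend on $t$. To \emph{move
the origin} is to pass to the germs at a suitable point $(x',0)$, where $x'$ can
be chosen arbitrarily close to $0$. Submodules $P,P'$ of $\xz$ are
\emph{congruent modulo} $t^s$ if $P+t^s\xz=P'+t^s\xz$.

Given $s\ge0$ and finitely many functions, after moving the origin we find
$k\in\{0,\dots,s\}$ such that
\begin{equation}\label{gen}
t^k\text{ divides all of them and, if }k<s,\text{ one of the quotients is a
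unit.}
\end{equation}
Namely, we take the largest $k\le s$ for which $t^k$ divides all the original
germs.

\begin{lemma}\label{pla}
Let $X,Y$ be part of a basis of $\xz$, with $m\ge3$, and let $s\ge0$. After
moving the origin, there are coordinates $u,x,y_1,\dots,y_{m-2}$ and
$k\in\{0,\dots,s\}$ with
\[
\langle X\rangle=\langle\p_u\rangle,\qquad
\langle X,Y\rangle=\Big\langle\p_u,\ \p_x+t^k\sum_ig_i\,\p_{y_i}\Big\rangle,
\]
where all $g_i$ vanish at $u=0$, and $g_1=u$ if $k<s$. Here $k$ is the integer in
\textup{(\ref{gen})} for the components of $X\wedge Y\wedge[X,Y]$.
\end{lemma}

\begin{proof}
Apply (\ref{gen}) to $X\wedge Y\wedge[X,Y]$, which only gets multiplied by a unit
when the basis of $\langle X,Y\rangle$ is changed. Straighten $X$ to $\p_u$. Then
straighten the projection of $Y$ to the hypersurface $u=0$, making it $\p_x$. Now
$\langle X,Y\rangle=\langle\p_u,\p_x+\sum_if_i\p_{y_i}\rangle$ with $f_i=0$ at
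$u=0$, and the bracket of these generators is $\sum_i(\p_uf_i)\p_{y_i}$. Hence
$f_i=t^kg_i$. If $k<s$, some $\p_ug_i$ is a unit, and we may assume that $i=1$.
We then use $g_1$ as a new coordinate $u$. This rescales $\p_u$, adds multiples
of $\p_u$ to the other coordinate fields, and preserves the hypersurface $u=0$.
\end{proof}

\begin{lemma}\label{eng}
Let $m=4$ in Lemma~\ref{pla}. After moving the origin, $P=\langle X,Y\rangle$ is
congruent modulo $t^s$, in suitable coordinates, to $\langle E_3,E_4\rangle$,
where
\begin{equation}\label{enf}
E_1=\p_z,\qquad E_2=\p_y+t^lx\,\p_z,\qquad E_3=\p_x+t^ku\,E_2,\qquad E_4=\p_u,
\end{equation}
with $k$ as in Lemma~\ref{pla} and $0\le l\le s$.
\end{lemma}

\begin{proof}
The case $k=s$ is clear. If $k<s$, Lemma~\ref{pla} gives
$P=\langle\p_u,\p_x+t^k(u\p_y+g\p_z)\rangle$, with $g=0$ at $u=0$. Let $P'$ be
generated by $P$ and $W=\p_y+(\p_ug)\p_z$. Modulo $P$, the field $W$ is a unit
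multiple of $t^{-k}[X,Y]$. Thus $P'$ does not depend on the coordinates, and
neither does, up to a unit factor, the $\oz$-linear map
\[
\lambda:P\to\xz/P'\cong\oz,\qquad\lambda(V)=[V,W]+P'.
\]
Note that $\lambda(\p_u)$ is the class of $(\p_u^2g)\p_z$.

We may assume that $t^s$ divides $\p_u^2g$. Indeed, if $t^s$ does not divide
$\lambda$, then by (\ref{gen}), after moving the origin, the kernel of $\lambda$
contains a field which is nonzero at $(0,0)$. Repeating the construction with
this field as $X$, we get $\p_u^2g=0$.

Therefore $P$ is congruent to $\langle\p_u,X_0+t^kuY_0\rangle$, where $X_0=\p_x$
and $Y_0=\p_y+h\p_z$, with $h$ independent of $u$. Apply Lemma~\ref{pla} to
$X_0,Y_0$ in the three variables $x,y,z$. In the new coordinates, again called
$x,y,z$, we have $X_0=\alpha\p_x$ and
$Y_0\equiv\beta\p_x+\mu(\p_y+t^lx\p_z)$ modulo $t^s$, with units $\alpha,\mu$. It
remains to replace $u$ by $\mu u/(\alpha+t^k\beta u)$.
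\end{proof}

\begin{lemma}\label{dar}
Let $\theta$ be a $t$-dependent $1$-form, nonzero at $(0,0)$, and let $s\ge1$.
After moving the origin, a unit multiple of $\theta$ is congruent modulo $t^s$ to
\[
dz+t^{k_1}x_1\,dy_1+\ldots+t^{k_j}x_j\,dy_j,\qquad j\ge0,\quad0\le k_i<s,
\]
where $z,x_1,y_1,\dots,x_j,y_j$ are part of a coordinate system.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $\omega$ be the
restriction of $d\theta$ to $\Ker\theta$. By (\ref{gen}), unless $t^s$ divides
$\omega$, we have $\omega=t^k\omega'$, with $k<s$ and $\omega'$ nondegenerate on
some plane. We split off this plane and repeat the step in its
$\omega'$-orthogonal complement. Thus $\Ker\theta$ becomes an
$\omega$-orthogonal sum of planes, on which $\omega$ is $t^{k_i}$ times a
nondegenerate form, $k_i<s$, and of a remainder on which $t^s$ divides $\omega$.

Suppose that a field $X\in\Ker\theta$, nonzero at $(0,0)$, has
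$\omega(X,\cdot\,)$ divisible by $t^s$. In coordinates with $X=\p_x$, Cartan's
formula gives $\p_x\theta\equiv c\,\theta$ modulo $t^s$, for some function $c$.
If $\p_x\mu=-c\mu$ and $\mu=1$ at $x=0$, then
\begin{equation}\label{dsc}
\mu\theta\text{ is congruent modulo }t^s\text{ to a form in }m-1
\text{ first integrals of }X.
\end{equation}
This provides the induction step when the remainder is nonzero.

Otherwise, let $k=\max_ik_i$. For any function $f$ there is a unique
$X_f\in\Ker\theta$ with $\omega(X_f,\cdot\,)=t^kdf$ on $\Ker\theta$, and
skew-symmetry gives $X_fg=-X_gf$. Choose a function $y$ such that $dy$ is nonzero
at $(0,0)$ on a plane with $k_i=k$. Then $X_y$ is nonzero at $(0,0)$, and we
choose coordinates with $X_y=\p_x$. Now $\p_xy=0$ and
$\p_x\theta=t^kdy+c\,\theta$ for some $c$. With $\mu$ as before,
\[
\mu\theta=\theta_0+t^kx'dy,\qquad x'=\int_0^x\mu\,dx,
\]
where $\theta_0$ is the restriction of $\theta$ to $x=0$. The field $X_x$ is
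tangent to $x=0$, satisfies $X_xy=-1$, and along $x=0$ is $\omega$-orthogonal to
$\Ker\theta_0$. By (\ref{dsc}), $\theta_0$ is congruent to a unit multiple of a
form $\theta_1$ in $m-2$ variables, which together with $x'$ and $y$ constitute a
coordinate system. We apply the induction hypothesis to $\theta_1$, divide by the
resulting unit factor, and absorb that factor in $x'$.
\end{proof}

\section{Proof of Theorem~\ref{thC}: the sufficiency of (\ref{fin})}\label{su}

Let $K$ arise from an admissible frame, for a type satisfying (\ref{fin}). We
show that, after moving the origin and changing coordinates,
\begin{equation}\label{aim}
\begin{array}{l}
K\text{ arises from one of finitely many frames,}\\
\text{each having functions }C_{ab}^c\text{ which depend on }t\text{ alone.}
\end{array}
\end{equation}
This will suffice. By Lemma~\ref{hom}, each admissible frame on such a list
yields a single germ of an operator, up to isomorphism. For any Nijenhuis
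operator of the given type, the points realizing one of these germs thus form an
open set, which is dense by Theorem~\ref{thA} and (\ref{aim}).

\emph{Case} (\ref{fin}-a). Here $K=t^{d_m}\langle E_m\rangle+t^{d_1}\xz$. Once
$E_m$ is straightened, $K$ arises from a coordinate frame.

\emph{Case} (\ref{fin}-b). We may assume that $s=d_1-d_m\ge1$. Then
$K=t^{d_m}\Ker\theta+t^{d_1}\xz$, where $\theta$ is the first form of the dual
coframe. By Lemma~\ref{dar}, $K$ arises from the frame consisting of $E_1=\p_z$,
the fields $\p_{x_i}$ and $\p_{y_i}-t^{k_i}x_i\p_z$, and the remaining coordinate
fields.

\emph{Case} (\ref{fin}-c). We have
$K=t^{d_3}\langle E_3\rangle+t^{d_2}\langle E_3,E_2\rangle+t^{d_1}\xz$. By
Lemma~\ref{pla} with $s=d_1-d_2$, we may take
\begin{equation}\label{thr}
E_1=\p_y,\qquad E_2=\p_x+t^ku\,\p_y,\qquad E_3=\p_u,\qquad0\le k\le d_1-d_2.
\end{equation}

\emph{Case} (\ref{fin}-d). Now $K=t^{d_4}\langle E_3,E_4\rangle+t^{d_1}\xz$, and
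Lemma~\ref{eng} with $s=d_1-d_4$ leads to a frame (\ref{enf}).

\emph{Case} (\ref{fin}-e). In view of the previous cases, we may assume that the
type is $rp11$ with $r>p>1$. Set $P=\langle E_3,E_4\rangle$ and
$H=\langle E_2,E_3,E_4\rangle$, so that
\[
K=tP+t^pH+t^r\xz.
\]
By (\ref{adm}), $t^{p-2}$ divides $C_{34}^2$ and $t^{r-2}$ divides $C_{34}^1$.

First suppose that $t^{p-1}$ does not divide $C_{34}^2$. Moving the origin, we
make $t^{2-p}C_{34}^2$ a unit. Lemma~\ref{eng}, applied to $P$ with $s=r$, gives
a new frame (\ref{enf}) with $k=p-2$. For this frame, $K$ contains $tE_3$,
$tE_4$, $t^rE_1$ and $[tE_4,tE_3]=t^pE_2$. These fields generate $K$, by
(\ref{sam}).

From now on, let $t^{p-1}$ divide $C_{34}^2$. Since $r-2\ge\max(p-1,\,r-p)$,
\begin{equation}\label{ppp}
[P,P]\subseteq P+t^{p-1}\xz,\qquad[P,P]\subseteq H+t^{r-p}\xz.
\end{equation}
The map $P\ni V\mapsto[V,E_2]+H\in\xz/H$ is $\oz$-linear. By (\ref{gen}), after
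moving the origin and changing the basis of $P$, its value on $E_4$ is divisible
by $t^{r-p}$. Hence $[E_4,H]\subseteq H+t^{r-p}\xz$. Straighten $E_4$ to $\p_u$,
and write $H$ as the kernel of a $1$-form with one coefficient equal to $1$. The
$u$-derivative of this form is then divisible by $t^{r-p}$, so that $H$ is
independent of $u$ modulo $t^{r-p}$.

Apply Lemma~\ref{pla}, with $s=r-p$, to the projections of $E_3,E_2$ to the
hypersurface $u=0$. We obtain coordinates $u,x,y,z$ in which $H$ is congruent
modulo $t^{r-p}$ to $\langle\p_u,\p_x,W\rangle$, and $P=\langle\p_u,V\rangle$,
where
\[
W=\p_y+t^lx\,\p_z,\qquad V=\p_x+fW+g\,\p_z,\qquad0\le l\le r-p,
\]
and $f=g=0$ at $u=0$. By (\ref{sam}), $K$ arises from the frame $\p_z,W,V,\p_u$,
which is therefore admissible. We have $[\p_u,V]=(\p_uf)W+(\p_ug)\p_z$. Thus
$g=t^{r-2}G$ for some $G$, by (\ref{adm}), and $t^{p-1}$ divides $f$, by
(\ref{ppp}). As $t^pW\in K$, we may replace $f$ by $0$. Then
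$[V,W]=(t^l-t^{r-2}\,WG)\,\p_z$, and (\ref{adm}) gives $l\ge r-p-1$.

If $l=r-p$, we may replace $W$ by $\p_y$, and $G$ by its value at $t=0$, without
changing $K$. Either $\p_uG$ vanishes near $0$, and then so does $G$, or we may
move the origin and use $G$ as a new coordinate $u$. Since $t\p_u\in K$, the
lattice arises from the frame
\[
\p_z,\qquad\p_y,\qquad\p_x+\varepsilon\,t^{r-2}u\,\p_z,\qquad\p_u,
\qquad\text{where }\varepsilon\in\{0,1\}.
\]

If $l=r-p-1$, then $K$ consists of those $Y\in t\xz$ for which $t^p$ divides
$dy(Y)$ and $t^r$ divides $\theta(Y)$, where
$\theta=dz-t^lx\,dy-t^{r-2}G\,dx$. Replace $y,z$ by the coordinates
$y'=y-t^{p-1}G$ and $z'=z-t^{r-2}xG$. Then $\theta=dz'-t^lx\,dy'$, while
$dy'(Y)\equiv dy(Y)$ modulo $t^p$ for $Y\in t\xz$. In the new coordinates $K$
thus arises from the frame
\[
\p_z,\qquad\p_y+t^{\,r-p-1}x\,\p_z,\qquad\p_x,\qquad\p_u.
\]

In all five cases the exponents range over finite sets, and the functions
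$C_{ab}^c$ of the final frames depend on $t$ alone. This proves (\ref{aim}) and
Theorem~\ref{thC}.

\begin{proof}[Proof of Proposition~\ref{prD}]
Set $e=d_1-d_2-k$ in (\ref{thr}). Since $[E_3,E_2]=t^kE_1$, the frame is
admissible if and only if $e\le d_3$, and then $e_{23}=e$. By (\ref{cri}),
different values of $e$ give different sets $I(\Theta)$, and so the models are
pairwise nonisomorphic.

Reverse the sign of $u$. The triples $(y,x,u)\in A^3$ of polynomials of degrees
less than $d_1,d_2,d_3$, respectively, form a subspace complementary to $\fz$. We
use it as the local leaf space, with the coefficients $y_i,x_j,u_k$ as
coordinates. By (\ref{tan}), $\Theta$ is multiplication by $t$, followed by
reduction modulo the $A$-span of
\[
t^{d_1}\p_y,\qquad t^{d_2}\p_x-t^{\,d_1-e}u(t)\,\p_y,\qquad t^{d_3}\p_u.
\]
This gives the stated formulae.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bkm} A.\,V. Bolsinov, A.\,Yu. Konyaev and V.\,S. Matveev,
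\emph{Research problems on relations of integrable systems, Liouville
foliations, and Nijenhuis geometry}, arXiv:2611.39065.

\bibitem{boubel} C. Boubel, \emph{An integrability condition for fields of
nilpotent endomorphisms}, arXiv:1003.0979.

\bibitem{cartan} \'E. Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables
et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci.
\'Ecole Norm. Sup. (3) \textbf{27} (1910), 109--192.

\bibitem{dpt} A. Derdzinski, P. Piccione and I. Terek, \emph{Nijenhuis geometry
of parallel tensors}, arXiv:2407.04539.

\bibitem{doubrov} B. Doubrov and B. Kruglikov, \emph{On the models of submaximal
symmetric rank 2 distributions in 5D}, Differential Geom. Appl. \textbf{35}
(2014), suppl., 314--322; arXiv:1311.7057.

\bibitem{grifone} J. Grifone and M. Mehdi, \emph{Existence of conservation laws
and characterization of recursion operators for completely integrable systems},
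Trans. Amer. Math. Soc. \textbf{349} (1997), 4609--4633.

\bibitem{kobayashi} E.\,T. Kobayashi, \emph{A remark on the Nijenhuis tensor},
Pacific J. Math. \textbf{12} (1962), 963--977.

\bibitem{kosmann} Y. Kosmann-Schwarzbach and F. Magri, \emph{Poisson-Nijenhuis
structures}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{53} (1990), 35--81.

\bibitem{lehmann} J. Lehmann-Lejeune, \emph{Int\'egrabilit\'e des $G$-structures
d\'efinies par une 1-forme 0-d\'eformable \`a valeurs dans le fibr\'e tangent},
Ann. Inst. Fourier \textbf{16} (1966), 329--387.

\bibitem{loizides} Y. Loizides and E. Meinrenken, \emph{Singular Lie filtrations
and weightings}, arXiv:2201.00442.

\bibitem{morimoto} A. Morimoto, \emph{Liftings of tensor fields and connections
to tangent bundles of higher order}, Nagoya Math. J. \textbf{40} (1970),
99--120.

\bibitem{thompson} G. Thompson, \emph{The integrability of a field of
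endomorphisms}, Math. Bohem. \textbf{127} (2002), 605--611.

\bibitem{turiel} F.\,J. Turiel, \emph{Classification of $(1,1)$ tensor fields
and bihamiltonian structures}, Banach Center Publ. \textbf{33} (1996), 449--458.

\bibitem{vishnevskii} V.\,V. Vishnevskii, \emph{Integrable affinor structures
and their plural interpretations}, J. Math. Sci. (New York) \textbf{108} (2002),
151--187.

\end{thebibliography}

\end{document}
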